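\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Qp}{\overline{\mathbb{Q}}_p}
\newcommand{\cF}{\mathcal{F}}
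\newcommand{\cO}{\mathcal{O}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frz}{\mathfrak{z}}

\title{On polarizability in the \'etale cohomology of Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $L$ be a CM or totally real number field, with complex conjugation $c$. Fix a prime $p$ and an isomorphism $\iota : \Qp \cong \bbC$. Every regular $L$-algebraic cuspidal automorphic representation $\pi$ of $\GL_n(\bbA_L)$ has an associated semisimple Galois representation $r_{p,\iota}(\pi) : \Gamma_L \to \GL_n(\Qp)$, whose Frobenius classes match the Satake parameters of $\pi$ at almost all places \cite{HLTT16, Sch15}. We call an irreducible representation $\rho$ of $\Gamma_L$ \emph{polarizable} if it is conjugate self-dual up to twist, that is, if $\rho^c \cong \rho^\vee \otimes \chi$ for some character $\chi$.

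When $r_{p,\iota}(\pi)$ is polarizable, it can usually be found in the cohomology of a Shimura variety. In general it is constructed by $p$-adic approximation. The introduction to \cite{HLTT16} reports computations of Clozel and Harris which suggest that nothing more direct is possible. Johansson and Thorne \cite{JT20} made this expectation precise in two complementary theorems, and our aim is to give simpler proofs of both. The first says that polarizability is not a necessary condition for occurring in cohomology.

\begin{theorem}[{\cite[Theorem 1.2]{JT20}}]\label{thm_examples}
The following two conditions hold for infinitely many pairs $(L, \pi)$.
\begin{enumerate}
\item The field $L \subset \bbC$ is CM, $\pi$ is a cuspidal automorphic representation of $\GL_n(\bbA_L)$ which is regular and $L$-algebraic, and no Hecke character $\chi$ of $L$ satisfies $\pi^c \cong \pi^\vee \otimes \chi$.
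\item For some Shimura datum $(G, X)$ with reflex field $L$ and proper Shimura varieties, some neat level $K$, and some algebraic local system $\cF$, the representation $r_{p,\iota}(\pi)$ is a subquotient of $H^\ast_{\text{\'et}}(\Sh_K(G, X)_{\Qbar}, \cF_p)$.
\end{enumerate}
\end{theorem}

The proof in \cite{JT20} finds $r_{p,\iota}(\pi)$ inside a tensor construction on a polarizable representation of dimension $n^2$, with $n$ an odd prime. It then descends to a unitary group, extends to a similitude group, and applies Kottwitz's computation of the cohomology of simple unitary Shimura varieties \cite{Kot92b}. Our examples have $n = 2$, $L$ imaginary quadratic, and $\cF$ constant. They lie in $H^3$ of the product of a Shimura curve and a quaternionic threefold. The curve contributes the CM newform of level $36$, and the threefold contributes only the Chern classes of three line bundles. Automorphic forms enter only through the classical theory for $\GL_2$. The theorem leaves $n$ free, but we also show that the same method, with one further citation, gives examples for every $n \geq 2$.

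The second theorem is the main result of \cite{JT20}. It says that the conjectures of Arthur and Kottwitz do force polarizability on representations which are \emph{strongly irreducible}, meaning irreducible on every open subgroup.

\begin{theorem}[{\cite[Theorem 1.3]{JT20}}]\label{thm_main}
Let $(G, X)$ be a Shimura datum whose reflex field $L$ is CM or totally real. Assume \cite[Conjectures 4.3 and 5.1]{JT20}, or just the part of them recalled below as Conjecture \ref{conj}. Let $j : \Sh_K(G, X) \to \Sh_K^{\min}(G, X)$ be the minimal compactification, and let $\cF$ be an algebraic local system. Then every strongly irreducible subquotient of the $\Qp[\Gamma_L]$-module $H^\ast_{\text{\'et}}(\Sh_K^{\min}(G, X)_{\Qbar}, j_{!\ast}\cF_p)$ is polarizable.
\end{theorem}

The original proof develops a theory of odd involutions. It shows that complex conjugation is odd on the centralizer of the Arthur $\SL_2$, and passes this property first to a subgroup and then to a quotient. This gives polarizability over a finite extension of $L$, from which one must still descend. We work on the monodromy group from the start, and use only that the $A$-parameter at infinity has finite centralizer modulo the centre. This forces complex conjugation to invert a maximal torus of the derived monodromy group, and Schur's lemma then produces the character $\chi$ over $L$ itself.

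The paper \cite{JT20} also sketches a theorem of Morel comparing ordinary and intersection cohomology. That result is independent of the two above, and we do not treat it.

Here is the plan. In \S \ref{sec_monodromy} we prove a criterion for polarizability. In \S \ref{sec_examples}, which can be read on its own, we prove Theorem \ref{thm_examples}. In \S \ref{sec_conjectures} we recall the conjectures, and in \S \ref{sec_intersection} we deduce Theorem \ref{thm_main} from the criterion.

\subsection{Acknowledgments}

Two ideas used here are due to Johansson and Thorne. One is that complex conjugation should act on the monodromy group as a Chevalley involution (compare also \cite{Gro}). The other is that polarizability of an induced representation can be destroyed by multiplying the inducing character by one of finite order. The Galois action on Chern classes of automorphic bundles is known: see \cite{HLR86} for Hilbert modular surfaces and \cite[\S 1.3]{EH17} for proper Shimura varieties. The discreteness of Adams--Johnson parameters is also known: see \cite[\S 3.2.2]{Tai19} and \cite[Corollary 1]{NP21}. We include proofs of the cases of these two facts that we need. Our contribution is to apply them to the theorems above.

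\subsection{Notation}

Number fields are subfields of $\Qbar \subset \bbC$, and $\Gamma_E = \Gal(\Qbar / E)$. Frobenius elements are geometric, and $\epsilon$ is the $p$-adic cyclotomic character. Galois representations are continuous, with coefficients in $\Qp$, and one \emph{occurs} in another if it is isomorphic to a subquotient. If $g$ normalizes $\Gamma_E$ and $\rho$ is a representation of $\Gamma_E$, then $\rho^g(\gamma) = \rho(g \gamma g^{-1})$.

A character $\xi$ of $\Gamma_E$ is \emph{algebraic} if $\xi = r_{p,\iota}(\Xi)$ for a Hecke character $\Xi$ which is given near the identity of $(E \otimes \bbR)^\times$ by $z \mapsto \prod_{\tau : E \to \bbC} \tau(z)^{m_\tau}$, with integers $m_\tau$. We call the $m_\tau$ the \emph{exponents} of $\xi$. For an imaginary CM field $E$, a tuple $(m_\tau)$ arises in this way exactly when $m_\tau + m_{c\tau}$ is independent of $\tau$.

Shimura data are as in \cite{Del79}. An algebraic local system $\cF$ is one attached to an algebraic representation of $G_{\Qbar}$ whose central character is defined over $\bbQ$, and $\cF_p$ is the corresponding lisse $\Qp$-sheaf. We abbreviate $H^i_{\text{\'et}}(Z_{\Qbar}, \cF_p)$ to $H^i(Z, \cF)$, and to $H^i(Z)$ for constant coefficients. Numbered references to \cite{JT20} are to its arXiv version.

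\section{Complex conjugation and monodromy groups}\label{sec_monodromy}

Let $M$ be a linear algebraic group over $\Qp$, and let $\sigma : \Gamma_\bbQ \to M(\Qp)$ be a continuous homomorphism with Zariski dense image. Let $D$ be the derived group of $M^\circ$, and let $\frd$ be its Lie algebra. Choose a complex conjugation $c \in \Gamma_\bbQ$ and put $\theta = \Ad \sigma(c)$, so that $\theta^2 = 1$.

Let $L$ be a CM or totally real field, and let $H$ be the Zariski closure of $\sigma(\Gamma_L)$. Then $H^\circ = M^\circ$, and $\theta$ preserves $H$ because $c$ normalizes $\Gamma_L$.

\begin{proposition}\label{prop_criterion}
Suppose that there is a cocharacter $\mu : \bbG_m \to M$ with the following properties.
\begin{enumerate}
\item The involution $\theta$ preserves the subspace $\fra \subset \frd$ of vectors fixed by $\mu$.
\item No non-zero element of $\fra$ is fixed by $\theta$.
\end{enumerate}
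Let $R$ be an algebraic representation of $H$. Then every strongly irreducible representation $\rho$ occurring in $R \circ \sigma|_{\Gamma_L}$ is polarizable.
\end{proposition}

\begin{proof}
The hypotheses say that $\theta = -1$ on $\fra$. Choose a maximal torus $T \subset M^\circ$ containing the image of $\mu$. Since $D$ is normal, $S = (T \cap D)^\circ$ is a maximal torus of $D$. Its Lie algebra lies in $\fra$, so
\begin{equation}\label{eqn_inversion}
\theta(s) = s^{-1} \quad \text{for all } s \in S.
\end{equation}

By Zariski density, $\rho = V \circ \sigma|_{\Gamma_L}$ for a subquotient $V$ of $R$, and then $\rho^c = (V \circ \theta) \circ \sigma|_{\Gamma_L}$. Strong irreducibility implies that $M^\circ$ acts irreducibly on $V$. Its image in $\GL(V)$ is therefore reductive, with centre consisting of scalars, and so $D$ also acts irreducibly.

By (\ref{eqn_inversion}), the irreducible representations $V \circ \theta$ and $V^\vee$ of the connected group $D$ have the same weights on $S$. They are therefore isomorphic, and $\Hom_D(V^\vee, V \circ \theta)$ is a line. As $D$ is normal in $H$, the group $H$ acts on this line by a character $\chi$. Evaluation is an $H$-equivariant isomorphism $V^\vee \otimes \chi \to V \circ \theta$, which gives $\rho^c \cong \rho^\vee \otimes (\chi \circ \sigma)$.
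\end{proof}

Equation (\ref{eqn_inversion}) does not involve $\rho$. When $M$ is reductive, it says that $\theta$ is a Chevalley involution of $D$, which is the property called oddness or geometric polarizability in \cite{JT20}.

\section{Non-polarizable examples}\label{sec_examples}

\subsection{Chern classes}

For a number field $F$, let $P_F$ be the permutation representation of $\Gamma_\bbQ$ on the set of embeddings $F \to \Qbar$.

\begin{proposition}\label{prop_chern}
If $F$ is totally real, then $P_F \otimes \epsilon^{-1}$ embeds in $H^2(Y)$ for a proper Shimura variety $Y$ of dimension $[F : \bbQ]$ with reflex field $\bbQ$.
\end{proposition}

\begin{proof}
Choose a totally indefinite quaternion division algebra $B$ over $F$, and consider the group of elements of $B^\times$ with rational reduced norm. It carries a standard PEL Shimura datum of type C, with reflex field $\bbQ$. Let $Y$ be the Shimura variety at a sufficiently small level. It is smooth, and it is projective because $B$ is a division algebra. Its canonical model is a moduli space, and carries an abelian scheme $A \to Y$ with an action of an order of $B$, all defined over $\bbQ$ (see \cite[\S\S 4--5]{Del71} or \cite[\S\S 5, 8]{Kot92a}).

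The bundle $\omega$ of invariant differentials of $A$ is a module over $F \otimes_\bbQ \cO_Y$. Over $\Qbar$ it is the direct sum of the rank two bundles $\omega_\tau = \omega \otimes_{F, \tau} \Qbar$, and $\gamma \in \Gamma_\bbQ$ carries $\omega_\tau$ to $\omega_{\gamma\tau}$. Thus $\tau \mapsto c_1(\omega_\tau)$ defines an equivariant map $P_F \to H^2(Y) \otimes \epsilon$.

Injectivity can be checked in the de Rham cohomology of one component of $Y(\bbC)$. This component is a compact quotient of a product of upper half planes, with coordinates $z_\tau = x_\tau + i y_\tau$. The sections of $\det \omega_\tau$ are automorphic forms of weight $2$ in $z_\tau$ and weight $0$ in the other variables. The Petersson metric therefore represents $c_1(\omega_\tau)$ by a non-zero multiple of $\eta_\tau = y_\tau^{-2} \, dx_\tau \wedge dy_\tau$. We have $\eta_\tau^2 = 0$, while $\prod_\tau \eta_\tau$ is a volume form. If $\sum_\tau a_\tau \eta_\tau$ is exact, then multiplying by $\prod_{\tau \neq \tau_0} \eta_\tau$ and integrating gives $a_{\tau_0} = 0$ for each $\tau_0$.
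\end{proof}

\begin{corollary}\label{cor_product}
Let $Z$ be a proper Shimura variety with reflex field $\bbQ$, and let $\cF$ be an algebraic local system on $Z$. Let $F$ be totally real, and let $L$ be imaginary quadratic. Then there is a proper Shimura variety $Z'$ of neat level, with reflex field $L$, such that
\[ \left( H^i(Z, \cF) \otimes P_F \otimes \epsilon^{-1} \right)|_{\Gamma_L} \hookrightarrow H^{i+2}(Z', \cF'). \]
Here $\cF'$ is an algebraic local system, which is constant if $\cF$ is.
\end{corollary}

\begin{proof}
The torus $\Res_{L/\bbQ} \bbG_m$, with $h(z) = z$, is a Shimura datum with reflex field $L$. Its Shimura varieties are finite and non-empty, so their $H^0$ contains the trivial representation. The product of this datum with those of $Z$ and $Y$ has reflex field $L$ and proper Shimura varieties. Let $\cF'$ be the pullback of $\cF$, and apply the K\"unneth formula. Passing to a smaller, neat level is harmless, since pullback on cohomology is injective.
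\end{proof}

\subsection{Induced representations}

We use automorphic induction in the following form. If $E/E'$ is cyclic of degree $n$, and $\Xi$ is a Hecke character of $E$ with $n$ distinct conjugates, then there is a cuspidal automorphic representation of $\GL_n(\bbA_{E'})$ whose parameters at the infinite places and at almost all finite places are induced from $\Xi$. For $n = 2$ this is \cite[\S 12]{JL70}, and it holds at every place. For general $n$, see \cite[Ch.~3, \S 6]{AC89} and \cite{Hen12}.

\begin{lemma}\label{lem_induction}
Let $L$ be imaginary quadratic, let $F_0/\bbQ$ be totally real and cyclic of degree $n$, and put $E = LF_0$. Let $\xi$ be an algebraic character of $\Gamma_E$ such that:
\begin{enumerate}
\item[(a)] the exponents $m_\tau$ of $\xi$, for $\tau \in \Gal(E/L)$, are pairwise distinct;
\item[(b)] the character $\xi\xi^c$ is not invariant under $\Gal(E/L)$.
\end{enumerate}
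Then $r = \Ind_{\Gamma_E}^{\Gamma_L} \xi$ equals $r_{p,\iota}(\pi)$ for some $\pi$ as in Theorem \ref{thm_examples}(1). Moreover, $r$ occurs in every finite-dimensional representation $U$ of $\Gamma_L$ such that $\xi$ occurs in $U|_{\Gamma_E}$.
\end{lemma}

\begin{proof}
By (a), the conjugates of $\xi$ over $L$ are distinct. So $r$ is irreducible, and automorphic induction gives a cuspidal $\pi$ with $r_{p,\iota}(\pi) = r$. The parameter of $\pi_\infty$ is $\bigoplus_{\tau \in \Gal(E/L)} z^{m_\tau} \overline{z}^{m_{c\tau}}$. This is $L$-algebraic, and it is regular by (a), since $m_\tau + m_{c\tau}$ is constant.

Suppose that $\pi^c \cong \pi^\vee \otimes \chi$. The parameters at infinity show that $\chi$ is algebraic, so $r^c \cong r^\vee \otimes \lambda$ with $\lambda = r_{p,\iota}(\chi)$. Restricting to $\Gamma_E$, we find $g \in \Gal(E/L)$ with $\xi^c \xi^g = \lambda|_{\Gamma_E}$, that is,
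\[ \xi^g / \xi = \lambda|_{\Gamma_E} / (\xi \xi^c). \]
As $\tau$ runs over $\Gal(E/L)$, the exponents of the right side are constant and those of the left side sum to zero. Hence they all vanish, and $g = 1$ by (a). But then $\xi\xi^c = \lambda|_{\Gamma_E}$, contrary to (b).

Finally, choose an irreducible subquotient $U'$ of $U$ such that $\xi$ occurs in $U'|_{\Gamma_E}$. This restriction is semisimple by Clifford's theorem. Frobenius reciprocity gives a non-zero map $r \to U'$, which must be an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{thm_examples}}

Let $k = \bbQ(\sqrt{-3})$. The six units of $\cO_k$ map bijectively to $(\cO_k / 2\sqrt{-3})^\times = \bbF_4^\times \times \bbF_3^\times$. Sending an ideal prime to $6$ to its generator congruent to $1$ modulo $2\sqrt{-3}$ thus defines a Hecke character of $k$. Let $\alpha$ be the corresponding character of $\Gamma_k$; its two exponents differ by $1$. The associated newform $f$ has weight $2$, level $36$, and trivial character, and its Galois representation satisfies
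\[ \rho_f|_{\Gamma_k} = \alpha \oplus \alpha^c, \qquad \alpha\alpha^c = \epsilon^{-1}. \]

Let $\zeta$ be a primitive cube root of unity. The component of our Hecke character at $2$ is non-trivial on $\zeta / \overline{\zeta}$, and its component at $\sqrt{-3}$ is non-trivial on $-1 = \sqrt{-3} / \overline{\sqrt{-3}}$. Neither component is invariant under conjugation, so $f$ is supercuspidal at $2$ and $3$. It therefore transfers to the quaternion algebra over $\bbQ$ of discriminant $6$ (\cite[\S 16]{JL70}, \cite[\S 8]{GJ79}). By Eichler--Shimura theory for this algebra (see \cite[\S 2]{Car86}), $\rho_f$ occurs in $H^1(C)$ for one of its Shimura curves $C$. This curve is proper, with reflex field $\bbQ$.

Now let $\ell \geq 5$ be a prime. The polynomial $x^3 - (\ell + 2)x^2 + \ell$ is irreducible modulo $2$. Its discriminant $\Delta = \ell(4(\ell+2)^3 - 27\ell)$ is positive and divisible by $\ell$ exactly once. So it defines a totally real cubic field $F$ whose Galois closure has group $S_3$. Put
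\[ F_0 = \bbQ(\sqrt{\Delta}), \qquad L = \bbQ(\sqrt{-3\Delta}), \qquad E = LF_0 = kF_0. \]
We have $P_F|_{\Gamma_{F_0}} = 1 \oplus \varphi \oplus \varphi^{-1}$ for a character $\varphi$ of order $3$, and $\varphi$ still has order $3$ on $\Gamma_E$. Since $c \in \Gamma_{F_0}$, we have $\varphi^c = \varphi$. The generator $g$ of $\Gal(E/L)$ is non-trivial on $F_0$, so $\varphi^g = \varphi^{-1}$.

Let $\xi$ be the character $\alpha \varphi \epsilon^{-1}$ of $\Gamma_E$. It satisfies condition (a) of Lemma \ref{lem_induction}, because $g$ is non-trivial on $k$. It satisfies (b), because $\xi\xi^c = \epsilon^{-3}\varphi^2$ and $\varphi^2 \neq \varphi^{-2}$. It occurs in the restriction to $\Gamma_E$ of $H^1(C) \otimes P_F \otimes \epsilon^{-1}$. By Corollary \ref{cor_product} and Lemma \ref{lem_induction}, we obtain a pair $(L, \pi)$ with both of the required properties, and $r_{p,\iota}(\pi)$ occurs in $H^3$ with constant coefficients. Since $L$ is ramified at $\ell$, varying $\ell$ gives infinitely many pairs. \qed

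\subsection{Other values of $n$}

The proof of Theorem \ref{thm_examples} is complete. To prescribe $n$, we replace the Shimura curve by a quaternionic variety of higher dimension. Its cohomology is described by the following result of Langlands \cite{Lan79}; see also \cite[Theorem 11.6]{Rei97} and the account in \cite[\S 3]{Bla06}.

\begin{theorem}\label{thm_langlands}
Let $F_0 / \bbQ$ be totally real and Galois of degree $n$, and let $B$ be a totally indefinite quaternion division algebra over $F_0$. Let $\Pi$ be an $L$-algebraic cuspidal automorphic representation of $\GL_2(\bbA_{F_0})$, essentially square-integrable at infinity and at the places where $B$ ramifies. Then there are a Shimura variety $Z$ for $\Res_{F_0/\bbQ} B^\times$, proper and with reflex field $\bbQ$, and an algebraic local system $\cF$, such that each irreducible constituent of $\bigotimes_{g \in \Gal(F_0/\bbQ)} r_{p,\iota}(\Pi)^g$ occurs in $H^n(Z, \cF)|_{\Gamma_{F_0}}$.
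\end{theorem}

We also use the Grunwald--Wang theorem \cite[Ch.~X]{AT}. It says that local characters of finite order at finitely many places are the components of a global character of finite order, which can be taken of order dividing $3$ if the local characters are.

\begin{proposition}
For every $n \geq 2$ and every imaginary quadratic field $L$, there is a representation $\pi$ of $\GL_n(\bbA_L)$ satisfying both conditions of Theorem \ref{thm_examples}.
\end{proposition}

\begin{proof}
Choose $F_0$ totally real and cyclic of degree $n$, and put $E = LF_0$. Let $\alpha$ be an algebraic character of $\Gamma_E$ with exponents $a_\tau$ at $\tau \in \Gal(E/L)$ and $-a_\tau$ at $c\tau$, where the $a_\tau$ are distinct positive integers. Choose two places of $F_0$ inert in $E$. After a twist of finite order, we may assume that neither of the corresponding local components of $\alpha$ is invariant under $c$. The automorphic induction $\Pi$ of $\alpha$ to $F_0$ is then supercuspidal at these two places, and discrete series at infinity.

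Apply Theorem \ref{thm_langlands} to the quaternion algebra ramified at exactly these two places. It shows that $H^n(Z, \cF)|_{\Gamma_E}$ contains as a subquotient the summand
\[ \beta = \alpha \prod_{g \neq 1} \alpha^{gc} = (\alpha / \alpha^c) \, \nu, \qquad \nu = \prod_{g} \alpha^{gc}, \]
of $\bigotimes_g (\alpha^g \oplus \alpha^{gc})$, where $g$ runs over $\Gal(E/L)$. The character $\nu$ is invariant under $\Gal(E/L)$. So the exponents of $\beta$ on $\Gal(E/L)$ are the $2a_\tau$ shifted by a constant, and $\beta\beta^c = \nu\nu^c$ is invariant.

Take a prime which splits completely in $F_0$, and a cubic character $\varphi$ of $\Gamma_{F_0}$ which is trivial at one place above it and non-trivial at another. Then $\varphi$ is not invariant under $\Gal(F_0/\bbQ)$. Since $3$ is odd, $\varphi^2|_{\Gamma_E}$ is not invariant under $\Gal(E/L)$, and the cubic extension $F/F_0$ cut out by $\varphi$ is totally real. The character $\varphi$ occurs in $P_F|_{\Gamma_{F_0}}$, and $\varphi^c = \varphi$. Hence $\xi = \beta\varphi\epsilon^{-1}$ satisfies (a) and (b) of Lemma \ref{lem_induction}, and we conclude by that lemma and Corollary \ref{cor_product}.
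\end{proof}

\section{Conjectures on Galois representations}\label{sec_conjectures}

Let $(G, X)$ be a Shimura datum with reflex field $L$, and let $\cF$ be an algebraic local system. From now on we identify $\Qp$ with $\bbC$ using $\iota$. For an irreducible admissible representation $\pi^\infty$ of $G(\bbA_\bbQ^\infty)$, define the $\Gamma_L$-module
\[ W_p(\pi^\infty) = \Hom_{G(\bbA_\bbQ^\infty)}\Big(\pi^\infty, \varinjlim_K H^\ast_{\text{\'et}}(\Sh_K^{\min}(G,X)_{\Qbar}, j_{!\ast}\cF_p)\Big). \]

Let ${}^C G$ be the $C$-group of \cite{BG14}. This is the $L$-group of a central extension of $G$ by $\bbG_m$, and we write $\widehat{\frg}$ for its Lie algebra. The Shimura datum determines an algebraic representation $r_C$ of the subgroup ${}^C(G_L) \subset {}^C G$ \cite[\S 1]{Joh13}, whose definition we will not need.

Write $W_\bbR = \bbC^\times \sqcup \bbC^\times \mathbf{j}$. An $A$-parameter $\psi : W_\bbR \times \SL_2 \to {}^C G$ has an associated $L$-parameter $\phi_\psi(u) = \psi(u, \diag(\|u\|^{1/2}, \|u\|^{-1/2}))$. We say that $\psi$ is \emph{of Adams--Johnson type} if, up to a central twist, it is one of the parameters of \cite{AJ87} and \cite[\S 5]{Art89}. By their construction, there is then a Levi subgroup $\widehat{N}$ of the dual group, with a maximal torus $\widehat{T}$ whose Lie algebra we denote by $\widehat{\frt}$, such that:
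\begin{enumerate}
\item[(i)] $\phi_\psi(z) = z^{\lambda} \overline{z}^{\lambda'} \in \widehat{T}$ for $z \in \bbC^\times$, where $\lambda \in \widehat{\frt}$ is regular in $\widehat{\frg}$;
\item[(ii)] $\psi|_{\SL_2}$ is a principal $\SL_2$ in $\widehat{N}$;
\item[(iii)] $\phi_\psi(\mathbf{j})$ normalizes $\widehat{T}$ and acts on $\widehat{\frt} / \frz(\widehat{\frg})$ as $-w_0$, where $w_0$ is the longest element of the Weyl group of $\widehat{N}$.
\end{enumerate}

\begin{lemma}\label{lem_discrete}
If $\psi$ is of Adams--Johnson type, then any $v \in \widehat{\frg}$ fixed by $\phi_\psi(W_\bbR)$ and by $\psi(\SL_2)$ is central.
\end{lemma}

\begin{proof}
By (i), $v$ lies in $\widehat{\frt}$. By (ii), it is central in the Lie algebra of $\widehat{N}$, so it is fixed by $w_0$. By (iii), $v \equiv -v$ modulo $\frz(\widehat{\frg})$.
\end{proof}

Johansson and Thorne state their Conjecture 4.3 for $L$-groups and restate it for $C$-groups as their Conjecture 4.5. Their Conjecture 5.1, which is extracted from the predictions of Kottwitz \cite{Kot90}, relates the resulting Galois representation to $W_p(\pi^\infty)$. The following statement lists those of their assertions that we use. In their terminology, $w$ is the weight cocharacter and $\mu$ is a Hodge--Tate cocharacter.

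\begin{conjecture}\label{conj}
Suppose that $W_p(\pi^\infty) \neq 0$, where $\pi$ is a discrete automorphic representation of $G(\bbA_\bbQ)$. Then one can find a continuous $L$-homomorphism $\sigma : \Gamma_\bbQ \to {}^C G(\Qp)$, cocharacters $\mu$ and $w$ of ${}^C G$, a complex conjugation $c \in \Gamma_\bbQ$, and a parameter $\psi$ of Adams--Johnson type, subject to the conditions below. Here $M$ is the Zariski closure of $\sigma(\Gamma_\bbQ)$, and $(x, t, y)$ is the image under $d\psi$ of the standard basis of $\mathfrak{sl}_2$.
\begin{enumerate}
\item The group $\Gamma_\bbQ$ acts through $\Ad \sigma$ on $x$, $t$, $y$ by the characters $\epsilon^{-1}$, $1$, $\epsilon$.
\item The image of $\mu$ lies in $M$, the image of $w$ centralizes $M$, and $\Ad \sigma(c) \circ \mu = \mu^{-1} w$.
\item We have $\phi_\psi(z) = \mu(z) \, (\mu^{-1}w)(\overline{z})$ for $z \in \bbC^\times$, and $\phi_\psi(\mathbf{j}) = w(-i)\,\sigma(c)$.
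\item Every irreducible representation occurring in $W_p(\pi^\infty)$ occurs in $r_C \circ \sigma|_{\Gamma_L}$.
\end{enumerate}
\end{conjecture}

In \cite{JT20} the compatibility at infinity is stated up to conjugation by the dual group. We have absorbed this conjugation into the choice of $\psi$.

\section{Intersection cohomology}\label{sec_intersection}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Intersection cohomology agrees with $L^2$-cohomology \cite{Loo88, SS90}, which is computed by the discrete spectrum \cite{BC83}. The cohomology group in the theorem is thus a direct sum of terms $(\pi^\infty)^K \otimes W_p(\pi^\infty)$ with $\pi$ discrete automorphic. A strongly irreducible subquotient $\rho$ occurs in one of these $W_p(\pi^\infty)$. Take the data provided by Conjecture \ref{conj} for this $\pi$, and define $D$, $\theta$ and $\fra$ as in \S \ref{sec_monodromy}. By (4), $\rho$ occurs in $r_C \circ \sigma|_{\Gamma_L}$, so it is enough to check the two hypotheses of Proposition \ref{prop_criterion}.

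By (2), $w$ acts trivially on $\frd$ and $\theta \circ \mu = \mu^{-1} w$. Hence $\theta$ preserves $\fra$.

Let $v \in \fra$ be fixed by $\theta$. Then $v$ is fixed by $\mu$, $w$ and $\sigma(c)$, and hence by $\phi_\psi(W_\bbR)$, by (3). By (1), the group $M$ preserves each of the lines spanned by $x$, $t$ and $y$, so the derived group $D$ fixes these three vectors. Thus $v$ commutes with them, and is fixed by $\psi(\SL_2)$. By Lemma \ref{lem_discrete}, $v$ is central in $\widehat{\frg}$. But $\frd \subset [\widehat{\frg}, \widehat{\frg}]$ and $\widehat{\frg}$ is reductive, so $v = 0$.
\end{proof}

\begin{thebibliography}{HLTT16}

\bibitem[AJ87]{AJ87}
J. Adams and J. F. Johnson.
Endoscopic groups and packets of nontempered representations.
\emph{Compositio Math.}, 64:271--309, 1987.

\bibitem[Art89]{Art89}
J. Arthur.
Unipotent automorphic representations: conjectures.
\emph{Ast\'erisque}, 171--172:13--71, 1989.

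\bibitem[AC89]{AC89}
J. Arthur and L. Clozel.
\emph{Simple algebras, base change, and the advanced theory of the trace formula}.
Ann. of Math. Stud. 120, Princeton, 1989.

\bibitem[AT68]{AT}
E. Artin and J. Tate.
\emph{Class field theory}.
Benjamin, 1968.

\bibitem[Bla06]{Bla06}
D. Blasius.
Hilbert modular forms and the Ramanujan conjecture.
In \emph{Noncommutative geometry and number theory}, pages 35--56. Vieweg, 2006.

\bibitem[BC83]{BC83}
A. Borel and W. Casselman.
$L^2$-cohomology of locally symmetric manifolds of finite volume.
\emph{Duke Math. J.}, 50:625--647, 1983.

\bibitem[BG14]{BG14}
K. Buzzard and T. Gee.
The conjectural connections between automorphic representations and Galois representations.
In \emph{Automorphic forms and Galois representations, Vol.~1}, pages 135--187. Cambridge Univ. Press, 2014.

\bibitem[Car86]{Car86}
H. Carayol.
Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert.
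\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 19:409--468, 1986.

\bibitem[Del71]{Del71}
P. Deligne.
Travaux de Shimura.
In \emph{S\'eminaire Bourbaki 1970/71}, Exp.~389, Lecture Notes in Math. 244, pages 123--165. Springer, 1971.

\bibitem[Del79]{Del79}
P. Deligne.
Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques.
\emph{Proc. Sympos. Pure Math.}, 33, Part 2:247--289, 1979.

\bibitem[EH17]{EH17}
H. Esnault and M. Harris.
Chern classes of automorphic vector bundles.
\emph{Pure Appl. Math. Q.}, 13, 2017. arXiv:1701.09073.

\bibitem[GJ79]{GJ79}
S. Gelbart and H. Jacquet.
Forms of $\GL(2)$ from the analytic point of view.
\emph{Proc. Sympos. Pure Math.}, 33, Part 1:213--251, 1979.

\bibitem[Gro]{Gro}
B. Gross.
Odd Galois representations.
Unpublished note.

\bibitem[HLR86]{HLR86}
G. Harder, R. P. Langlands, and M. Rapoport.
Algebraische Zyklen auf Hilbert--Blumenthal-Fl\"achen.
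\emph{J. Reine Angew. Math.}, 366:53--120, 1986.

\bibitem[HLTT16]{HLTT16}
M. Harris, K.-W. Lan, R. Taylor, and J. Thorne.
On the rigid cohomology of certain Shimura varieties.
\emph{Res. Math. Sci.}, 3:Paper No.~37, 2016.

\bibitem[Hen12]{Hen12}
G. Henniart.
Induction automorphe globale pour les corps de nombres.
\emph{Bull. Soc. Math. France}, 140:1--17, 2012.

\bibitem[JL70]{JL70}
H. Jacquet and R. P. Langlands.
\emph{Automorphic forms on $\GL(2)$}.
Lecture Notes in Math. 114, Springer, 1970.

\bibitem[Joh13]{Joh13}
C. Johansson.
A remark on a conjecture of Buzzard--Gee and the cohomology of Shimura varieties.
\emph{Math. Res. Lett.}, 20:279--288, 2013.

\bibitem[JT20]{JT20}
C. Johansson and J. A. Thorne.
On subquotients of the \'etale cohomology of Shimura varieties.
In \emph{Shimura varieties} (T. Haines and M. Harris, eds.), pages 306--334. Cambridge Univ. Press, 2020. arXiv:1908.10429.

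\bibitem[Kot90]{Kot90}
R. E. Kottwitz.
Shimura varieties and $\lambda$-adic representations.
In \emph{Automorphic forms, Shimura varieties, and $L$-functions, Vol.~I}, pages 161--209. Academic Press, 1990.

\bibitem[Kot92a]{Kot92a}
R. E. Kottwitz.
Points on some Shimura varieties over finite fields.
\emph{J. Amer. Math. Soc.}, 5:373--444, 1992.

\bibitem[Kot92b]{Kot92b}
R. E. Kottwitz.
On the $\lambda$-adic representations associated to some simple Shimura varieties.
\emph{Invent. Math.}, 108:653--665, 1992.

\bibitem[Lan79]{Lan79}
R. P. Langlands.
On the zeta functions of some simple Shimura varieties.
\emph{Canad. J. Math.}, 31:1121--1216, 1979.

\bibitem[Loo88]{Loo88}
E. Looijenga.
$L^2$-cohomology of locally symmetric varieties.
\emph{Compositio Math.}, 67:3--20, 1988.

\bibitem[NP21]{NP21}
A. N. Nair and D. Prasad.
Cohomological representations for real reductive groups.
\emph{J. Lond. Math. Soc. (2)}, 104, 2021. arXiv:1904.00694.

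\bibitem[Rei97]{Rei97}
H. Reimann.
\emph{The semi-simple zeta function of quaternionic Shimura varieties}.
Lecture Notes in Math. 1657, Springer, 1997.

\bibitem[SS90]{SS90}
L. Saper and M. Stern.
$L_2$-cohomology of arithmetic varieties.
\emph{Ann. of Math. (2)}, 132:1--69, 1990.

\bibitem[Sch15]{Sch15}
P. Scholze.
On torsion in the cohomology of locally symmetric varieties.
\emph{Ann. of Math. (2)}, 182:945--1066, 2015.

\bibitem[Ta\"i19]{Tai19}
O. Ta\"ibi.
Arthur's multiplicity formula for certain inner forms of special orthogonal and symplectic groups.
\emph{J. Eur. Math. Soc.}, 21:839--871, 2019.

\end{thebibliography}

\end{document}
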